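\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Wn}{W^{\natural}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}. }

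\begin{document}
\title[An Eisenstein measure for arbitrary Siegel sections]{A $p$-adic Eisenstein Measure for Arbitrary Siegel Sections on Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Eischen's Eisenstein measure on $U(n,n)$ across the singular hermitian matrices. For every prime $p$, the extended measure interpolates the Siegel Eisenstein series of every weight $k\geq n$ attached to every section at $p$, with all of their Fourier coefficients. Its functional equation is the interchange of two variables. For odd $p$ we determine all congruences among the nonsingular coefficients of these series. We also show that our bound on the denominators of the singular coefficients is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivating goals}
Katz's Eisenstein measure for elliptic modular forms \cite{Kat76} lives on $\Z_p\times\Z_p$. Up to a regularization, it sends a function $F$ to a form whose $m$-th coefficient is a sum of values $F(d,d')$ over the factorizations $m=dd'$. Its moments include the Eisenstein series of level one, with their constant terms and with no Euler factor at $p$ removed. Its functional equation interchanges $d$ and $d'$.

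Eischen \cite{Eis15} constructed an Eisenstein measure on $U(n,n)$ for a CM extension $K/E$, assuming that $p$ is unramified and that the primes above $p$ split in $K/E$. It is the analogue of the restriction of Katz's measure to $\Z_p^\times\times\Z_p^\times$. Her Siegel sections at $p$ are designed so that the coefficient of $q^\beta$ vanishes unless $\det\beta$ is a $p$-adic unit. The singular coefficients are therefore lost, and the Eisenstein series of level prime to $p$ are not among the moments. She also points out \cite[Section 2.3]{Eis15} that, for $n>1$, no functional equation given by swapping variables is apparent.

The goal of this paper is to construct the analogue of the whole of Katz's measure.

\subsection{Main results}
Let $K$ be any CM field and $p$ any prime. Our measure $\mu$ takes values in $p$-adic automorphic forms. It integrates functions on $\Gamma\times Y$, where $\Gamma$ is a profinite ray class group of $K$ and
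\[
Y=\{(\beta,x,y)\in\mathrm{Her}_n(K\otimes\Q_p)\times(E\otimes\Q_p)^2\mid xy=\det\beta\}.
\]
For $n=1$ this is the plane with coordinates $x,y$. In Section \ref{measuresection} we prove the following.
\begin{enumerate}
\item \emph{Every section is interpolated} (Theorem \ref{main}). For every Hecke character $\chi$ of weight $k\geq n$ and every section $f_p$ at $p$, there is a continuous function $F$ such that
\[
\int\det(\beta)^d\,F\,d\mu=\Delta(\chi)\Delta(\check\chi)\,\theta^dG_{\chi,f_p}\qquad\text{for all }d\geq0.
\]
Here $G_{\chi,f_p}$ is the normalized Eisenstein series, $\theta$ is the $p$-adic differential operator, $\check\chi$ is the dual character, and $\Delta$ is a product of $n$ Euler factors at an auxiliary prime. For $k>n$, a companion measure needs only the factor $\Delta(\chi)$, which never vanishes.
\item \emph{The functional equation is the interchange of $x$ and $y$} (Theorem \ref{main}).
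\item \emph{There are no further congruences} (Theorem \ref{congruences}). For odd $p$, we compute the exact $p$-adic size of the nonsingular part of any linear combination of these Eisenstein series. For $p=2$ we compute it up to a factor of $2$.
\item \emph{The regularization is sharp} (Proposition \ref{sharp}). For every $n$, there is a case in which none of the $n$ factors of $\Delta$ can be omitted.
\end{enumerate}

The proof has two main ingredients. The first is local: after normalization, the Fourier coefficient at $p$ of an arbitrary section extends $p$-adically continuously to the singular matrices when $k>n$, and has one explicit singularity when $k=n$ (Proposition \ref{atp}). The second is global: a form that is singular modulo a power of $p$ transforms like a theta series (Lemma \ref{singular}). This controls the singular coefficients without computing them.

We treat values at CM points only under the hypotheses on $p$ made in \cite{Eis15}. We do not decide whether every $p$-adic form whose nonsingular coefficients have the Eisenstein shape \eqref{cpsi} comes from the measure.

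\subsection{Relationship with prior results}
For $n=1$, Eisenstein measures are due to Serre, Katz, and Deligne and Ribet \cite{Ser73,Kat76,Kat78,DR80}. On $U(n,n)$, the constructions of \cite{HLS06,Eis15} were extended to vector weights and general signatures in \cite{Eis14,EFMV18,EHLS20}, and to sections built from types by Marcil \cite{Mar26}. These papers take $p$ split and choose special sections at $p$, so that the local Fourier coefficient is a prescribed locally constant function. For $\mathrm{Sp}(2n)_{/\Q}$, Kawamura \cite{Kaw23} interpolated all the coefficients of one $p$-stabilization of the Siegel Eisenstein series, using explicit formulas.

We use the following ideas from earlier work.
\begin{enumerate}
\item Deducing congruences for constant terms from those for the other coefficients is the method of Serre and of Deligne and Ribet. Building the measure in the central weight also follows the case $n=1$.
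\item Lemma \ref{singular} is a hermitian, adelic variant of the theorem of B\"ocherer and Kikuta on mod $p^m$ singular Siegel modular forms \cite{BK16}. Its proof adapts R.~Howe's analysis of representations of low rank \cite{HoR82}.
\item Lemma \ref{descent} is a local form of Ikeda's computation of Fourier--Jacobi coefficients \cite{Ike94}. Restriction to modular curves, used in Lemma \ref{qexp}, is a technique of Poor and Yuen \cite{PY02}.
\item The $p$-adic completion of the Kirillov model was studied for $\GL_2$ by S.~Howe \cite{HoS25}. Proposition \ref{atp} computes the analogous completion for degenerate principal series.
\end{enumerate}

\section{Siegel Eisenstein series on unitary groups}

\subsection{Unitary groups}
Let $K$ be a CM field, $E$ its maximal totally real subfield, $\epsilon$ the quadratic Hecke character of $K/E$, and $\Sigma$ a CM type. Fix a prime $p$ and an isomorphism $\C\cong\bar\Q_p$. Let $\cO$ be the valuation ring of $\bar\Q_p$. We write $\|\cdot\|$ for the $p$-adic absolute value of a number and for the $p$-adic supremum norm of a function. We write $|\cdot|$ for the normalized absolute values of $E$, and put $|a|_K=|a\bar a|$. At a finite place $v$ of $E$, we write $\cO_v$, $\varpi_v$ and $q_v$ for the ring of integers, a uniformizer and the size of the residue field.

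Let $\cH$ be the $E$-vector space of hermitian $n\times n$ matrices over $K$, and let $\cH^\times$ be the subset of nonsingular ones. Subscripts indicate completions. Let $\e$ be the standard character of $\A_E/E$, equal to $e^{2\pi ix}$ at each real place. We give $\cH_v$ the measure that is self-dual for $\e(\tr xy)$. By the classification of local hermitian forms, $\SL_n(K_v)$ acts transitively on the elements of $\cH_v^\times$ of given determinant, for each finite $v$.

Put $h^*={}^t\bar h$ and
\[
J=\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix},\quad m(h)=\begin{pmatrix}h&0\\0&h^{*-1}\end{pmatrix},\quad u(x)=\begin{pmatrix}1_n&x\\0&1_n\end{pmatrix}\ (x\in\cH).
\]
Let $G=G_n$ be the unitary group of $J$ over $E$. The elements $m(h)u(x)$ form its Siegel parabolic subgroup $P$.

\paragraph{Automorphic forms}
For $k\in\Z$, $\nu\in\Z^\Sigma$ and $g_\infty=\sm{*}{*}{C}{D}$, put
\[
j_{k,\nu}(g_\infty)=\prod_{\sigma\in\Sigma}\det(g_\sigma)^{\nu(\sigma)}\det(C_\sigma i+D_\sigma)^k,\qquad z=g_\infty\cdot i1_n .
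\]
A nearly holomorphic form of weight $(k,\nu)$ is a function $\cF$ on $G(E)\backslash G(\A_E)$, fixed by an open subgroup of $G(\A_{E,f})$, such that for finite ad\`elic $g$
\[
\cF(g_\infty g)=j_{k,\nu}(g_\infty)^{-1}\sum_{\beta\in\cH,\ \beta\geq0}p_\beta\bigl(g;(z-z^*)^{-1}\bigr)\,\e_\infty(\tr\beta z),
\]
where the $p_\beta(g;\cdot)$ are polynomials of bounded degree. It is holomorphic if they are constant. Put $c_\cF(\beta,g)=p_\beta(g;0)$.

Let $\mathcal M$ be the direct sum of these spaces over all $(k,\nu)$, and extend $c_\cF$ linearly. The group $G(\A_{E,f})$ acts on $\mathcal M$ by right translation. Automorphy gives
\begin{equation}\label{gammainv}
c_\cF(\gamma^*\beta\gamma,g)=c_\cF(\beta,m(\gamma)g)\qquad(\gamma\in\SL_n(K)).
\end{equation}
The \emph{$q$-expansion} of $\cF$ is the function $(\beta,h)\mapsto c_\cF(\beta,m(h))$, where $h\in\GL_n(\A_{K,f})$ and $h_p=1$. Its values are the \emph{coefficients} of $\cF$, and the \emph{rank} of a coefficient is that of $\beta$.

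\subsection{Eisenstein series attached to arbitrary sections}

\subsubsection{Hecke characters}
Fix a finite set $S$ of primes of $E$ not dividing $p$, containing all such primes that ramify in $K$ or over $\Q$. Let $T=S\cup\{v\mid p\}$. Fix a compact open subgroup $U$ of the finite id\`eles of $K$ away from $p$, stable under conjugation and maximal outside $S$. Put
\[
\Gamma=\A_{K,f}^\times/\overline{K^\times U}.
\]
A \emph{character of weight $k$} is a Hecke character $\chi$ of $K$, trivial on $U$, such that $\chi_\infty(z)=\prod_\sigma z_\sigma^{-\nu(\sigma)}\bar z_\sigma^{\,k+\nu(\sigma)}$ for some $\nu$. There is no condition at $p$. Such characters exist for every $k$, since a unit congruent to $1$ modulo $p^2$ is real and has norm $1$. The $p$-adic avatar $\tilde\chi(a)=\chi(a)\chi_\infty(a_p)$ is a continuous character of $\Gamma$.

For id\`eles $a$ of $K$ and $t$ of $E$, put
\[
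\check\chi(a)=\chi(\bar a)^{-1}|a|_K^n,\qquad \eta(t)=\chi(t)\epsilon(t)^{n-1}|t|^{-n}.
\]
Then $\check\chi$ has weight $2n-k$. The character $\eta|\cdot|^{n-k}$ has finite order, and it is totally odd if $k=n$. On finite id\`eles of $E$ we also use
\[
\kappa(t)=\epsilon(t)^{n-1}\bigl(|t|\,N_{E/\Q}(t_p)\bigr)^n\in\Z_p^\times .
\]
This character is trivial on totally positive elements of $E$, and $a\mapsto\kappa(a\bar a)$ is a character of $\Gamma$. We have $\tilde\chi(t)=\kappa(t)\tilde\eta(t)$, where $\tilde\eta(t)=\eta(t)N_{E/\Q}(t_p)^{k-n}$.

From now on $\chi$ has weight $k\geq n$. For $v\notin T$, put
\[
\Delta_v(\chi)=\prod_{r=0}^{n-1}\bigl(1-\epsilon(\varpi_v)^rq_v^r\,\chi(\varpi_v)\bigr),
\]
and define $\Delta_v(\check\chi)$ by the same formula. Fix an auxiliary prime $\fc\notin T$ and write $\Delta=\Delta_\fc$. Since $\chi(\varpi_\fc)$ has complex modulus $q_\fc^{-k}$, we have $\Delta(\chi)\neq0$. If $k=n$, then also $\Delta(\check\chi)\neq0$.

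\subsubsection{Local Fourier coefficients}
For finite $v$, let $I_v(\chi)$ be the space of smooth functions on $G(E_v)$ with $f(m(h)u(x)g)=\chi(\det h)f(g)$. The function $x\mapsto f(Ju(x))$ is square integrable on $\cH_v$. Indeed, for $k=n$ the induction is unitary, and for $k>n$ the function is dominated by one of weight $n$. Define, in the $L^2$ sense,
\[
W_f(\beta)=\int_{\cH_v}f(Ju(x))\,\e(-\tr\beta x)\,dx,\qquad \Wn_f(\beta)=\eta(\det\beta)^{-1}W_f(\beta).
\]
A change of variables gives
\begin{equation}\label{equivariance}
\Wn_{u(x)f}(\beta)=\e(\tr\beta x)\Wn_f(\beta),\quad \Wn_{m(h)f}(\beta)=\chi(\det h)\Wn_f(h^*\beta h).
\end{equation}
So $W_f$ has bounded support and is invariant under an open subgroup of $\GL_n(K_v)$. We regard it as a locally constant function on $\cH_v^\times$.

\begin{lem}\label{local}
\begin{enumerate}
\item[(a)] For $\beta\in\cH_v^\times$, the integral defining $W_f(\beta)$ may be taken over any sufficiently large lattice. The lattice depends only on $\beta$ and on the levels of $f$ and $\chi_v$.
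\item[(b)] The map $f\mapsto\Wn_f$ is injective. Its image is stable under multiplication by locally constant functions on $\cH_v$.
\item[(c)] The space of germs at $0$ of the functions $\Wn_f$ is the Jacquet module of $I_v(\chi)$ along $P$.
\end{enumerate}
\end{lem}
\begin{proof}
If $W_f$ is constant on $\beta+\Lambda$ for a lattice $\Lambda$, Plancherel's formula expresses $W_f(\beta)$ as the integral over the dual lattice $\Lambda^\vee$. This proves (a). Injectivity holds because the big cell is dense. On a lattice, a locally constant function is a finite sum of characters, so \eqref{equivariance} gives the rest of (b). Finally, averaging $f$ over $u(\Lambda^\vee)$ multiplies $\Wn_f$ by the characteristic function of $\Lambda$. So some such average vanishes if and only if $\Wn_f$ vanishes near $0$.
\end{proof}

\subsubsection{Siegel Eisenstein series}
Let $f\in I_T(\chi)=\bigotimes_{v\in T}I_v(\chi)$. Complete $f$ to a global section by taking $j_{k,\nu}^{-1}$ at infinity and the spherical section with value $1$ at the identity outside $T$. Let $f_s$ be the standard extension of this section to $\chi_s=\chi|\cdot|_K^s$, and let $E_f(g,s)$ be the continuation of $\sum_{\gamma\in P(E)\backslash G(E)}f_s(\gamma g)$. By Lemma \ref{local}(a), $W_{f_v}$ is the value at $s=0$ of the usual analytically continued local integral. We quote four results.
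\begin{enumerate}
\item[(E1)] $E_f(g,s)$ is finite at $s=0$, where it is nearly holomorphic of weight $(k,\nu)$. It is holomorphic there unless $E=\Q$ and $\eta=|\cdot|$. See \cite[Theorem 7.1]{Shi83} and \cite[Theorem 17.12]{Shi00}. (Shimura's sections are supported near the identity coset and have arbitrary level, so their translates span $I_T(\chi)$.)
\item[(E2)] For $\beta>0$, the coefficient $c(\beta,g)$ of $E_f(\cdot,0)$ is the analytically continued product $C_kN_{E/\Q}(\det\beta)^{k-n}\prod_{v<\infty}W_{g_vf_v}(\beta)$. The constant $C_k\neq0$ depends only on $k$, $n$ and $K$. See \cite[Section 18]{Shi97} and \cite[Section 2.2]{Eis15}.
\item[(E3)] For $v\notin T$, we have $W_{f_v}(\beta)=\Delta_v(\chi)P_v(\beta,\eta(\varpi_v))$, where $P_v(\beta,X)\in\Z[1/q_v][X]$ is independent of $\chi$. It is zero unless $\beta$ is integral. For integral $\beta$ it has constant term $1$, and for unimodular $\beta$ it equals $1$. See \cite[Theorem 13.6]{Shi97}.
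\item[(E4)] Suitably normalized, the local intertwining operator $M$, which is meromorphic in $s$ and passes from $\chi_s$ to its dual, satisfies $W_{Mf}=\Wn_f$. See \cite[Sections 3 and 7]{KS97}.
\end{enumerate}
Applied to the spherical section, (E4) gives (compare \cite[Lemma 2.2]{Ike08})
\begin{equation}\label{palindrome}
X^{\ord_v\det\beta}P_v(\beta,X^{-1})=P_v(\beta,X).
\end{equation}
When $k=n$, the operator $M:I_v(\chi)\to I_v(\check\chi)$ has no pole at $s=0$, because the leading coefficient of a pole would contradict the injectivity in Lemma \ref{local}(b).

The normalized Eisenstein series is
\[
G_{\chi,f}=C_k^{-1}\prod_{r=0}^{n-1}L^T\bigl(-r,\chi|_{\A_E^\times}\epsilon^r\bigr)\cdot E_f(\cdot,0)\in\mathcal M .
\]
The $L$-values here are finite and nonzero. They are values of finite order characters at the integers $k-r\geq1$, and the character is odd when $k-r=1$.

\subsubsection{Siegel sections at $p$}
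Fix $v\mid p$, and write $\varpi=\varpi_v$ and $q=q_v$. Here we use only that $k\geq n$, that $\chi_v|\cdot|_K^{-k/2}$ is unitary, and that $\eta_v|\cdot|^{n-k}$ has finite order.

Choose a unitary character $\xi$ of $K_v^\times$ extending $\epsilon_v$, and put $\chi'=\chi_v\xi^{-1}|\cdot|_K^{-1/2}$. On $G_{n-1}$, the character $\chi'$ satisfies these conditions with weight $k-1$ and with \emph{the same} $\eta_v$.

\begin{lem}\label{descent}
Let $n\geq2$, $b\in E_v^\times$ and $f\in I_v(\chi)$. There is a section $f'\in I_v(\chi')$ on $G_{n-1}$ such that $W_f(\diag(b,\beta'))=W_{f'}(\beta')$ for all nonsingular $\beta'$.
\end{lem}
\begin{proof}
Put $V(\beta')=W_f(\diag(b,\beta'))$. For $z\in E_v^\times$, a row vector $y\in K_v^{n-1}$, and $h=\sm zy01$, consider
\[
B=h^*\diag(b,\beta')h=\begin{pmatrix}bz^2&bzy\\bzy^*&by^*y+\beta'\end{pmatrix}.
\]
Restrict $z$ to a small open subgroup of $\cO_v^\times$ and $y$ to a small lattice $\Lambda$. Then $(z,y,\beta')$ are coordinates with Jacobian of constant absolute value, and $W_f(B)=V(\beta')$.

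Let $\varphi$ be a Schwartz function supported in $\Lambda$. By Lemma \ref{local}(b), there is a section $f_\varphi$ such that $W_{f_\varphi}(B)=\varphi(y)V(\beta')$ in this region and $W_{f_\varphi}=0$ outside it. In particular $V$ is square integrable with bounded support. Put $\hat V(x')=\int V(\beta')\e(\tr\beta'x')\,d\beta'$. Fourier inversion gives, with a constant $C\neq0$,
\begin{equation}\label{FJ}
f_\varphi\bigl(Ju(\diag(0,x'))\bigr)=C\,\hat V(x')\int\varphi(y)\,\e(b\,yx'y^*)\,dy .
\end{equation}
The left side is the value at $Ju(x')\in G_{n-1}(E_v)$ of a section for $\chi_v$, obtained by restricting $f_\varphi$ to $\{J\}\times G_{n-1}\subset G_1\times G_{n-1}$.

Let $\omega$ be the Weil representation of $G_{n-1}(E_v)$ attached to $\xi$ and the hermitian line $\langle b\rangle$ \cite{Kud94}. Then $\Theta_\varphi(g)=\omega(g)\varphi(0)$ is a section for $\xi|\cdot|_K^{1/2}$, and the integral in \eqref{FJ} is a nonzero constant times $\Theta_\varphi(Ju(x'))$. By the Bruhat decomposition, $\Theta_\varphi(g)$ is a nonzero multiple of the integral of $\varphi$ against a quadratic exponential over a subspace depending on $g$. So for any given $g$, we have $\Theta_\varphi(g)\neq0$ when $\varphi$ is the characteristic function of a small enough lattice.

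Define $f'$ on the big cell of $G_{n-1}$ by $f'(Ju(x'))=\hat V(x')$ and the transformation law for $\chi'$. By \eqref{FJ}, near any $g$ it agrees on the dense big cell with a quotient of two locally constant functions whose denominator does not vanish. So $f'$ extends to an element of $I_v(\chi')$, and $W_{f'}=V$.
\end{proof}

Define a space of functions on $E_v^\times$ by
\[
\cL_v=\begin{cases}\langle1\rangle&\text{if }k>n,\\ \langle1,\eta_v^{-1}\rangle&\text{if }k=n\text{ and }\eta_v\neq1,\\ \langle1,\ord_v\rangle&\text{if }k=n\text{ and }\eta_v=1.\end{cases}
\]
It is stable under multiplicative translation, and its elements are $p$-adically bounded.

\begin{prop}\label{atp}
Consider finite sums $\sum_i\phi_i(\beta)\,l_i(\det\beta)$, with $l_i\in\cL_v$ and with $\phi_i$ compactly supported functions on all of $\cH_v$.
\begin{enumerate}
\item[(a)] Every $\Wn_f$ is such a sum, with $\phi_i:\cH_v\to\C_p$ continuous.
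\item[(b)] Every such sum with $\phi_i:\cH_v\to\bar\Q_p$ locally constant equals $\Wn_f$ for some $f\in I_v(\chi)$.
\end{enumerate}
\end{prop}
\begin{proof}
Say that $W$ has \emph{asymptote} $l\in\cL_v$ at a singular matrix $\beta_0$ if $W(\beta)-l(\det\beta)\to0$ $p$-adically as $\beta\to\beta_0$. By diagonalizing $\beta_0$, we see that the image under $\det$ of any neighborhood of $\beta_0$ is a neighborhood of $0$. We first prove the following by induction on $n$.
\begin{itemize}
\item[$(*)$] Every $\Wn_f$ has an asymptote at every singular matrix. For every $l\in\cL_v$, some $\Wn_f$ equals $l\circ\det$ near $0$.
\end{itemize}

If $n=1$, then $f(Ju(x))=\eta(x)^{-1}|x|^{-1}f(1)$ for large $x$. The germs of the $W_f$ are therefore the combinations of $1$ and $\eta_v$, or of $1$ and $\ord_v$ if $\eta_v=1$ \cite[Section 3]{JL70}. If $k>1$, then $\eta(t)^{-1}\to0$ $p$-adically as $t\to0$. This gives $(*)$. Now let $n\geq2$.

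\emph{Step 1: nonzero singular matrices.} By \eqref{equivariance} we may take $\beta_0=\diag(b,\beta_0')$ with $b\neq0$. In the coordinates of Lemma \ref{descent}, near $\beta_0$ we have $\Wn_f(B)=\eta(b)^{-1}\Wn_{f'}(\beta')$ and $\det B=bz^2\det\beta'$. By induction $\Wn_f$ has an asymptote at $\beta_0$. In particular, $\Wn_f$ is bounded on compact subsets of $\cH_v\smallsetminus\{0\}$.

\emph{Step 2: the exponents at $0$.} Let $\mathcal J$ be the space of germs at $0$, and put $ZW(\beta)=W(\varpi^2\beta)$. By Lemma \ref{local}(c), the Bruhat decomposition filters $\mathcal J$ with quotients $\mathcal J_r$, for $0\leq r\leq n$. The quotient $\mathcal J_r$ is realized by the functions
\[
h\longmapsto\int f\bigl(w_r\,u(\diag(0,x))\,m(h)\bigr)\,dx,
\]
where $x$ is hermitian of size $r$ and $w_r=(1,J)\in G_{n-r}\times G_r$. The spaces $\mathcal J_0$ and $\mathcal J_n$ are lines. Moving $m(\varpi1_n)$ to the left shows that it acts on $\mathcal J_r$ by $\chi(\varpi)^{n-2r}q^{-2r^2}$. By \eqref{equivariance}, $Z$ acts on $\mathcal J_r$ by
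\[
\chi(\varpi)^{-2r}q^{-2r^2}=(\text{root of unity})\cdot q^{2r(k-r)}.
\]
This is a unit if $r=0$ or $r=k=n$, and otherwise lies in the maximal ideal of $\cO$. Decompose $\mathcal J=\mathcal J^{\mathrm{unit}}\oplus\mathcal J^{\mathrm{small}}$ accordingly. Then $\dim\mathcal J^{\mathrm{unit}}=\dim\cL_v$.

Suppose the germ of $\Wn_f$ lies in $\mathcal J^{\mathrm{small}}$. On some lattice $\Lambda$, it is killed by a monic polynomial in $Z$ whose lower coefficients lie in the maximal ideal. By Step 1 it is bounded on each shell $\varpi^{2j}\Lambda\smallsetminus\varpi^{2j+2}\Lambda$, and the recurrence forces these bounds to tend to $0$. So $\Wn_f$ has asymptote $0$ at $0$.

\emph{Step 3: the unit exponents.} Let $R$ be the characteristic polynomial of $Z$ on $\mathcal J^{\mathrm{unit}}$. Since $R(0)\neq0$, a germ in $\mathcal J^{\mathrm{unit}}$ extends uniquely to a function $W$ on $\cH_v^\times$ with $R(Z)W=0$. The group $\SL_n(K_v)$ acts trivially on the finite-dimensional smooth representation $\mathcal J^{\mathrm{unit}}$. By uniqueness it fixes $W$, so $W=l\circ\det$ for some function $l$ on $E_v^\times$.

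Apply Step 1 at a nonzero singular matrix close to $0$. It gives $l'\in\cL_v$ such that $(l-l')(t)\to0$ as $t\to0$. For fixed $t$, the sequence $(l-l')(\varpi^{2nj}t)$ satisfies a linear recurrence whose characteristic roots are units. This recurrence can be run backwards with coefficients in $\cO$, and the sequence tends to $0$, so the sequence vanishes. Thus $l=l'$. Comparing dimensions gives $\mathcal J^{\mathrm{unit}}=\cL_v\circ\det$, which completes the proof of $(*)$.

We deduce (a). The formula $\limsup_{t\to0}\|l(t)\|$ defines a norm on $\cL_v$. If $\|\Wn_f-l\circ\det\|\leq\delta$ on an open set, then every asymptote at a singular point of that set is within $\delta$ of $l$ in this norm. So the asymptote is unique and depends continuously on $\beta_0$. Extend its coordinates in a basis $(l_i)$ from the singular locus to continuous compactly supported functions $\phi_i$. Then $\Wn_f-\sum\phi_i\cdot l_i\circ\det$ extends continuously by zero. Since $1\in\cL_v$, this proves (a).

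For (b), apply a high power of $Z$ to the second assertion of $(*)$. We find that each $l\circ\det$ agrees with some $\Wn_f$ on any prescribed compact set. Now use Lemma \ref{local}(b).
\end{proof}

\subsubsection{The sections at places in $S$}
A \emph{tame family} is a function $w:\cH_S^\times\to\cO[\Gamma]$ such that, for every $\chi$ of weight $k\geq n$, there is $f_{S,\chi}\in I_S(\chi)$ with $\Wn_{f_{S,\chi}}=\tilde\chi\circ w$. If $S$ is empty, we take $w=1$.

\begin{lem}\label{tame}
Every $f\in I_S(\chi_0)$ is a scalar multiple of the member $f_{S,\chi_0}$ of a tame family.
\end{lem}
\begin{proof}
Since $P(E_S)\backslash G(E_S)$ is profinite, there is a locally constant map $\alpha:G(E_S)\to K_S^\times/U_S$ with $\alpha(m(h)u(x)g)=\det h\cdot\alpha(g)$. The function $f/(\chi_0\circ\alpha)$ takes finitely many values. After scaling, they lie in $\cO$. Put $f_{S,\chi}=f\cdot(\chi\chi_0^{-1})\circ\alpha$. By Lemma \ref{local}(a), $W_{f_{S,\chi}}(\beta)$ is an integral over a lattice independent of $\chi$. Volumes of lattices in $\cH_S$ are $p$-adic units, so this integral is the value of $\tilde\chi$ on an element of $\cO[\Gamma]$. So is $\eta(\det\beta)^{-1}=\kappa(\det\beta)\tilde\chi(\det\beta)^{-1}$.
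\end{proof}

\subsubsection{Global Fourier coefficients}
For $f\in I_T(\chi)$, the \emph{symbol} of $G_{\chi,f}$ is the function
\[
\psi_{\chi,f}(a,\beta)=\tilde\chi(a)\Wn_f(\beta)\qquad\text{on }\Gamma\times\cH_T^\times .
\]
It is continuous, and it is bounded by Proposition \ref{atp} and Lemma \ref{tame}.

Let $\beta>0$ and $h$ index a coefficient, and put $B=h^*\beta h$ and $a=\det h$. For any function $\psi$ on $\Gamma\times\cH_T^\times$, define
\begin{equation}\label{cpsi}
c_\psi(\beta,h)=\sum_{\fd}P(B,\fd)\,\kappa(\fd)\,\psi(a\fd^{-1},B_T).
\end{equation}
Here $\fd$ runs over the integral ideals of $E$ prime to $T$, viewed as id\`eles. The number $P(B,\fd)\in\cO$ is the product over $v\notin T$ of the coefficients of $X^{\ord_v\fd}$ in $P_v(B_v,X)$.

Let $t_\fc=\diag(1,\dots,1,\varpi_\fc)$. For a function $c$ of $h$, put $Lc(h)=c(t_\fc h)$.

\begin{prop}\label{global}
Fix $\beta$, and let $c(h)=c_{G_{\chi,f}}(\beta,m(h))$.
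\begin{enumerate}
\item[(a)] If $\beta>0$, then $c(h)=c_{\psi_{\chi,f}}(\beta,h)$.
\item[(b)] If $\beta=\diag(\beta',0)$ with $\beta'$ of size $n-1$, then
\[
(L-\chi(\varpi_\fc))(L-\check\chi(\varpi_\fc))\,c=0 .
\]
If moreover $k>n$, then $(L-\chi(\varpi_\fc))c=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\det\beta$ is totally positive, $N_{E/\Q}(\det\beta)^{k-n}=\prod_{v<\infty}\eta_v(\det\beta)^{-1}$. Together with (E2), (E3), \eqref{equivariance} and \eqref{palindrome}, this gives
\[
c(h)=\chi(a)\,\Wn_f(B_T)\prod_{v\notin T}P_v\bigl(B_v,\eta(\varpi_v)^{-1}\bigr).
\]
This is (a), because $\eta(\fd)^{-1}=\kappa(\fd)\tilde\chi(\fd)^{-1}$.

For (b), let $Q$ be the parabolic subgroup with Levi factor $G_{n-1}\times\GL_{1/K}$ whose unipotent radical $N_Q$ is generated by the elements $m\sm10y1$ and the elements $u(x)$ with $x$ supported in the last row and column. View the $\beta$-th term of the Fourier expansion as a function on $G(\A_E)$. It is left invariant under these $u(x)$, and under $m\sm10y1$ for rational $y$. It is polynomial in the archimedean component of $y$ and periodic, hence constant in that component. By strong approximation it is left $N_Q(\A_E)$-invariant. So it is the $\beta'$-th Fourier coefficient of the constant term along $Q$.

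The set $P(E)\backslash G(E)/Q(E)$ has two elements, represented by $1$ and $w_1$, according to whether or not a maximal isotropic subspace contains a given isotropic line. For $\mathrm{Re}(s)$ large, the constant term of $E_f(\cdot,s)$ is thus a sum of two terms. For $t\in\A_K^\times$, let $L_t$ be left translation by $m(\diag(1_{n-1},t))$. It acts on the first term by $\chi_s(t)$. The second term involves an integral over $(N_Q\cap w_1^{-1}Pw_1)\backslash N_Q$, on which $t$ has modulus $|t|_K^n$. So $L_t$ acts on the second term by $\chi_s(\bar t)^{-1}|t|_K^n$. By continuation,
\[
(L_t-\chi(t))(L_{t'}-\check\chi(t'))
\]
kills the constant term at $s=0$, for all $t$ and $t'$. Taking $t=t'=\varpi_\fc$ gives the first assertion. Now take $t'=2$ at one archimedean place. Then $L_{t'}$ multiplies $c$ by $2^k$, while $\check\chi(t')=2^{2n-k}$. These differ if $k>n$, which gives the second assertion.
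\end{proof}

\subsection{The functional equation}
Define an isometric involution on functions on $\Gamma\times\cH_T^\times$ by
\[
\check\psi(a,\beta)=\kappa(a\bar a)\,\kappa(\det\beta)^{-1}\,\psi(\bar a^{-1}\det\beta,\beta),
\]
where $\det\beta\in E_T^\times$ is viewed as an id\`ele. Put
\[
\rho(\psi)=\min\bigl(\|\psi\|,\ \|\tfrac12(\psi+\check\psi)\|\bigr).
\]
For odd $p$ this equals $\|\psi+\check\psi\|$.

\begin{prop}\label{fe}
If $\psi$ is bounded and continuous, then $c_{\check\psi}=c_\psi$ and
\[
\|\psi+\check\psi\|\leq\|c_\psi\|\leq\rho(\psi).
\]
\end{prop}
\begin{proof}
In \eqref{cpsi}, write the prime-to-$T$ part of the ideal of $\det B$ as $\fd\fd'$. By \eqref{palindrome}, $P(B,\fd)=P(B,\fd')$. The id\`eles $\fd\fd'\det B_T$ and $a\bar a$ differ by the totally positive element $\det\beta$ and by units outside $T$. Hence
\[
\kappa(\fd)\check\psi(a\fd^{-1},B_T)=\kappa(\fd')\psi(a\fd'^{-1},B_T).
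\]
So $c_{\check\psi}=c_\psi$. The upper bound follows, since $\|c_\psi\|\leq\|\psi\|$ for every $\psi$.

For the lower bound, take $\beta_T\in\cH_T^\times$ and an id\`ele $a$ with $a_T=1$. Such id\`eles are dense in $\Gamma$. By Dirichlet's theorem for ray classes, there is a totally positive $\delta\in E$, arbitrarily close to $\det\beta_T$ at $T$, such that $\delta a\bar a$ generates a prime ideal $\mathfrak l$ outside $T$. By transitivity and weak approximation for $\SL_n$, there is $\gamma\in\SL_n(K)$ such that $\beta=\gamma^*\diag(1_{n-1},\delta)\gamma$ is close to $\beta_T$.

Put $h_T=1$, and $h=\gamma^{-1}\diag(1_{n-1},a)$ outside $T$. Then $B=\diag(1_{n-1},\delta a\bar a)$ outside $T$. So $P_{\mathfrak l}=1+X$, and all other $P_v$ equal $1$. It follows that $c_\psi(\beta,h)=(\psi+\check\psi)(a,\beta)$. We conclude by continuity.
\end{proof}

\section{$p$-adic automorphic forms and differential operators}

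For $\cF\in\mathcal M$, let $\|\cF\|\leq\infty$ be the supremum norm of its $q$-expansion. Call $\cF$ \emph{integral} if $\|\cF\|\leq1$. Following Serre and Katz, we define the space $\cV$ of $p$-adic automorphic forms as the closure of the set of bounded $q$-expansions of elements of $\mathcal M$, inside the Banach space of bounded $\C_p$-valued functions of $(\beta,h)$.

\paragraph{Twists and differential operators}
Let $v$ be finite, and let $\phi$ be locally constant on $\cH_v$. If $\cF$ is fixed by $u(\Lambda)$ for a lattice $\Lambda$, write $\phi(B)=\sum\lambda_i\e(\tr Bx_i)$ on $\Lambda^\vee$ and put $\theta_\phi\cF=\sum\lambda_iu(x_i)\cF$. This is an action of the ring of locally constant functions, and $\theta_\phi$ multiplies $c_\cF(\beta,m(h))$ by $\phi(h_v^*\beta h_v)$. If $v\nmid p$ and $\phi$ takes values in $\cO$, we may take $\lambda_i\in\cO$.

The exponents $\beta$ of a given $\cF$ lie in a compact subset of $\cH_p$. So if $\|\cF\|<\infty$, approximation defines $\theta_\phi\cF\in\cV$ for every continuous $\phi$ on $\cH_p$. For $d\in\Z_{\geq0}^\Sigma$ and $\phi=\det^d=\prod_\sigma\sigma(\det)^{d(\sigma)}$, this is the effect on $q$-expansions of the operator $\theta^d$ of \cite{Eis12,Eis15}.

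\paragraph{Change of cusp}
We use the $q$-expansion principle for Katz's $p$-adic modular functions (\cite{Kat75}, \cite[Chapter V]{Kat76}) in the following form. Let $\varphi_i$ be finitely many elliptic modular forms, of any weights, on $\Gamma(N)\cap\Gamma_1(p^r)$ with $p\nmid N$. Let $\gamma\in\SL_2(\Z)$ be congruent to $1$ modulo $p^r$. If $\sum\varphi_i$ has coefficients in $\cO$, then so does $\sum\varphi_i|\gamma$. The same holds for the holomorphic parts of nearly holomorphic forms. These are polynomials in $E_2$ with modular coefficients, and $E_2$ is a $p$-adic modular form of level one \cite{Ser73}.

\begin{lem}\label{qexp}
The group $G(E_\fc)$ preserves integrality.
\end{lem}
\begin{proof}
Let $\ell$ be the rational prime below $\fc$. The group $P(E\otimes\Q_\ell)$ clearly preserves integrality, so it suffices to treat $J_\ell\in G(E\otimes\Q_\ell)$. Since $J_\ell$ normalizes the group of elements $m(h)$, it is enough to show that $c_\cF(\beta_0,J_\ell)\in\cO$ for every integral $\cF$ and every $\beta_0$.

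For $A\in\cH$ with $A>0$, embed $\SL_{2/\Q}$ by
\[
\iota_A\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}a&bA\\cA^{-1}&d\end{pmatrix}.
\]
Restricting $\cF$ to $z=\tau A$ gives a sum of nearly holomorphic elliptic modular forms in $\tau$. The holomorphic part of its expansion at $\gamma\in\SL_2(\A_{\Q,f})$ is
\[
\sum_\beta c_\cF(\beta,\iota_A\gamma)\,q^{\langle\beta,A\rangle},\qquad\langle\beta,A\rangle=\tr_{E/\Q}\tr(\beta A).
\]
Take $A$ so small at $p$ that $u(\Z_pA)$ fixes $\cF$, and so close to $1$ at $\ell$ that $\iota_A\sm0{-1}10_\ell$ acts on $\cF$ as $J_\ell$ does. The principle above then shows that $\sum c_\cF(\beta,J_\ell)q^{\langle\beta,A\rangle}$ is integral.

By weak approximation, these $A$ are dense in the positive cone at infinity. The exponents $\beta$ are semidefinite and lie in a fixed lattice. So as $A$ ranges over a compact subset of the cone, only finitely many of them satisfy $\langle\beta,A\rangle\leq\langle\beta_0,A\rangle$. Choosing $A$ off finitely many hyperplanes, we can arrange that $\beta_0$ alone contributes to its power of $q$.
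\end{proof}

\paragraph{Singular forms modulo powers of $p$}
Put $\alpha_r=\epsilon(\varpi_\fc)^rq_\fc^{-r}\in\cO^\times$.

\begin{lem}\label{singular}
Let $0\leq r<n$. Suppose that $\cF\in\mathcal M$ is fixed by $G(\cO_\fc)$ and that its coefficients of rank greater than $r$ lie in $\cO$. Let $\beta=\diag(\beta_1,0)$, with $\beta_1$ nonsingular of size $r$. Then $c(h)=c_\cF(\beta,m(h))$ satisfies
\[
Lc\equiv\alpha_r\,c\pmod{\cO}.
\]
\end{lem}
\begin{proof}
Let $\pi$ be the $\cO[G(E_\fc)]$-span of $\cF$ modulo its integral elements. By Lemma \ref{qexp}, it is a smooth representation of $G(E_\fc)$. By the Iwasawa decomposition, every translate of $\cF$ has integral coefficients in rank greater than $r$. Let $\mathcal Z\subset\cH_\fc$ be the set on which all minors of size $r+1$ vanish. It follows that $\theta_\phi\pi=0$ whenever $\phi$ is $\cO$-valued and vanishes on $\mathcal Z$.

Let $\mathcal X\subset\cH_\fc$ consist of the matrices supported on the positions $(i,j)$, $(i,n)$ and $(n,j)$ with $i,j\leq r$. For $y\in K_\fc^r$, let $h_y$ be the unipotent matrix with $y_i$ in position $(i,n)$. The elements $u(x)m(h_y)$ with $x\in\mathcal X$ form a Heisenberg group $H$. It is normalized by the copy of $\SL_2(E_\fc)$ acting on the coordinates $n$ and $2n$. This copy contains $m(t_\fc)$ and the elements $u_b=u(\diag(0,\dots,0,b))$.

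The representation of $H$ induced from the character $\e(\tr\beta x)$ of $u(\mathcal X)$ is the Schr\"odinger representation on Schwartz functions of $y$. It extends to the Weil representation $\omega$ of $H\rtimes\SL_2(E_\fc)$, in which
\[
\omega(u_b)\varphi(y)=\e(b\,y^*\beta_1y)\varphi(y),\qquad\omega(m(t_\fc))\varphi(y)=\alpha_r\varphi(\varpi_\fc y),
\]
and the Weyl element acts by a root of unity times a Fourier transform \cite{Kud94}. Since $\fc\nmid p$, these operators preserve the $\cO$-valued functions. So they act on the module $\mathcal S$ of Schwartz functions with values in $\bar\Q_p/\cO$.

Consider the $\cO$-linear maps $\lambda:\pi\to\bar\Q_p/\cO$ such that
\begin{equation}\label{functional}
\lambda\circ u(x)=\e(\tr\beta x)\,\lambda\qquad(x\in\mathcal X).
\end{equation}
If $\zeta\neq1$ is a value of $\e$ at $\fc$, then $1-\zeta\in\cO^\times$. This has two consequences.

First, for $\cF'\in\pi$, the function $\tilde\lambda(\cF')(y)=\lambda(m(h_y)\cF')$ has compact support, because $\cF'$ is fixed by a lattice in $u(\mathcal X)$. So by Frobenius reciprocity, $\lambda\mapsto\tilde\lambda$ is a bijection onto $\mathrm{Hom}_H(\pi,\mathcal S)$.

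Second, $\lambda\circ\theta_\phi=0$ whenever $\phi$ is $\cO$-valued and vanishes on $\beta+\mathcal X^\perp$. Indeed, we may assume that $\phi$ has compact support. We can then partition the support into open sets on each of which $\e(\tr(B-\beta)x)$ is a constant $\zeta\neq1$, for some $x\in\mathcal X$.

Now $u_b-1=\theta_\phi$ with $\phi(B)=\e(bB_{nn})-1$. For $B\in\beta+\mathcal X^\perp$, the minor on the indices $1,\dots,r,n$ is $B_{nn}\det\beta_1$. So $\phi$ vanishes on $\mathcal Z\cap(\beta+\mathcal X^\perp)$. On any compact open set, $\phi$ is therefore the sum of a function vanishing on $\mathcal Z$ and one vanishing on $\beta+\mathcal X^\perp$. Hence $\lambda\circ u_b=\lambda$ for every $\lambda$ satisfying \eqref{functional}.

This says that every $u_b$ acts trivially on $\mathrm{Hom}_H(\pi,\mathcal S)$. The conjugates of the $u_b$ generate $\SL_2(E_\fc)$, so every $\tilde\lambda$ is $\SL_2(E_\fc)$-equivariant. Evaluating at $y=0$ gives $\lambda\circ m(t_\fc)=\alpha_r\lambda$. Finally, write $h=h^\fc h_\fc$, and apply this to the functional $\cF'\mapsto c_{\cF'}(\beta,m(h^\fc))$ and the vector $m(h_\fc)\cF$.
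\end{proof}

\section{The $p$-adic Eisenstein measure}\label{measuresection}

\begin{thm}[Congruences]\label{congruences}
Let $\chi_i$ be finitely many characters of weights $k_i\geq n$, let $f_i\in I_T(\chi_i)$ be arbitrary, and put $\psi=\sum\psi_{\chi_i,f_i}$.
\begin{enumerate}
\item[(a)] The supremum norm of the nonsingular coefficients of $\sum G_{\chi_i,f_i}$ lies between $\|\psi+\check\psi\|$ and $\rho(\psi)$. For odd $p$ it equals $\|\psi+\check\psi\|$.
\item[(b)] $\bigl\|\sum\Delta(\chi_i)\Delta(\check\chi_i)G_{\chi_i,f_i}\bigr\|\leq\rho(\psi)$.
\item[(c)] If every $k_i>n$, then $\bigl\|\sum\Delta(\chi_i)G_{\chi_i,f_i}\bigr\|\leq\|\psi\|$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Propositions \ref{global}(a) and \ref{fe}. For (b) and (c), it suffices by scaling to show that the sum is integral when the stated bound is at most $1$.

For $Q\in\cO[X,X^{-1}]$, put $\cF_Q=\sum Q(\chi_i(\varpi_\fc))G_{\chi_i,f_i}$. Its symbol is $Q\psi$, where $X$ acts by translation by $\varpi_\fc\in\Gamma$. Put $\check X=q_\fc^{-2n}X^{-1}$. The involution $\psi\mapsto\check\psi$ interchanges the actions of $X$ and $\check X$. Define a ring $\mathcal R$ and elements $Q_r\in\mathcal R$ by
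\begin{align*}
\mathcal R&=\cO[X+\check X],&Q_r&=(1-X/\alpha_r)(1-\check X/\alpha_r)&&\text{in case (b)},\\
\mathcal R&=\cO[X],&Q_r&=1-X/\alpha_r&&\text{in case (c)}.
\end{align*}
We prove the following for $-1\leq r\leq n-1$, by descending induction.
\begin{itemize}
\item[$(A_r)$] For every $Q\in Q_{r+1}\cdots Q_{n-1}\mathcal R$, the coefficients of $\cF_Q$ of rank greater than $r$ lie in $\cO$.
\end{itemize}
Statement $(A_{n-1})$ follows from (a) applied to $Q\psi$. Statement $(A_{-1})$ gives the theorem.

Assume $(A_r)$ with $r\geq0$, and take $Q$ as in that statement. We must show that the coefficients of $\cF_{Q_rQ}$ of rank $r$ are integral. A matrix of rank $r$ has the form $\gamma^*\beta\gamma$, with $\gamma\in\SL_n(K)$ and $\beta$ as in Lemma \ref{singular}. By \eqref{gammainv}, replacing each $f_i$ by $m(\gamma_p)f_i$ permutes the coefficients of each rank. So it preserves $(A_r)$ and reduces us to $\gamma=1$.

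Write $c_Q(h)=c_{\cF_Q}(\beta,m(h))$. In case (b), Proposition \ref{global}(b) gives
\[
L^2c_Q-Lc_{(X+\check X)Q}+q_\fc^{-2n}c_Q=0.
\]
By $(A_r)$, Lemma \ref{singular} applies to $\cF_Q$ and to $\cF_{(X+\check X)Q}$. So modulo $\cO$ we may replace $L$ by $\alpha_r$, and we obtain $\alpha_r^2c_{Q_rQ}\equiv0$. In case (c), the relation $Lc_Q-c_{XQ}=0$ gives $\alpha_rc_{Q_rQ}\equiv0$ in the same way.
\end{proof}

Recall that $Y=\{(\beta,x,y)\in\cH_p\times E_p^2\mid xy=\det\beta\}$, and put $\cO_p=\prod_{v\mid p}\cO_v$. Let $\cC$ be the space of continuous compactly supported functions $F:\Gamma\times Y\to\C_p$ such that
\[
F(at^{-1},\beta,tx,t^{-1}y)=\kappa(t)^{-1}F(a,\beta,x,y)\qquad(t\in\cO_p^\times).
\]
For $F\in\cC$ and $\beta\in\cH_p^\times$, define the finite divisor sum
\[
F^\flat(a,\beta)=\sum_{x\in E_p^\times/\cO_p^\times}\kappa(x)\,F(ax^{-1},\beta,x,x^{-1}\det\beta).
\]
Define an involution of $\cC$ by
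\[
\check F(a,\beta,x,y)=\kappa(a\bar a)\,F(\bar a^{-1},\beta,y,x).
\]

Fix a tame family $w$. For $f_p\in I_p(\chi)$, write $G_{\chi,f_p}$ for $G_{\chi,f_p\otimes f_{S,\chi}}$. Let $\check w(\beta)$ be the image of $\kappa(\det\beta)^{-1}[\det\beta]\,w(\beta)$ under the involution $[a]\mapsto\kappa(a\bar a)[\bar a]^{-1}$ of $\cO[\Gamma]$. If $S$ is empty, then $\check w=w$.

\begin{thm}[The Eisenstein measure]\label{main}
Let $p$ be any prime.
\begin{enumerate}
\item[(a)] For every $\chi$ of weight $k\geq n$ and every $f_p\in I_p(\chi)$, there is $F\in\cC$ with $F^\flat=\tilde\chi\otimes\Wn_{f_p}$. There is a unique linear map $\mu=\mu_w:\cC\to\cV$ of norm at most $1$ such that
\[
\int\phi(\beta)\,F\,d\mu=\Delta(\chi)\Delta(\check\chi)\,\theta_\phi G_{\chi,f_p}
\]
for all such $\chi$, $f_p$ and $F$, and all continuous $\phi:\cH_p\to\C_p$.
\item[(b)] If $k>n$, then $\Wn_{f_p}$ extends continuously to $\cH_p$. There is a unique $\cV$-valued measure $\mu^+$ on $\Gamma\times\cH_p$, of norm at most $1$, such that
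\[
\int\tilde\chi(a)\,\phi(\beta)\,\Wn_{f_p}(\beta)\,d\mu^+=\Delta(\chi)\,\theta_\phi G_{\chi,f_p}
\]
for all $\chi$ of weight $k>n$, all $f_p\in I_p(\chi)$ and all continuous $\phi$.
\item[(c)] The formula in \textup{(a)} for $k=n$ also defines a measure $\mu_{\check w}$, and
\[
\int\check F\,d\mu_{\check w}=\int F\,d\mu_w\qquad(F\in\cC).
\]
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: existence of $F$.} By Proposition \ref{atp}(a), $\Wn_{f_p}$ is a sum of terms $\phi_0(\beta)\prod_{v\mid p}l_v(\det\beta_v)$, with $\phi_0$ continuous and compactly supported and $l_v\in\cL_v$. For $k>n$, this is the continuity asserted in (b). Take $F=\tilde\chi(a)\phi_0(\beta)\prod_v\Phi_v(x_v,y_v)$, with $\Phi_v$ chosen as follows.
\begin{itemize}
\item The function $\tilde\eta(x)1_{\cO_v^\times}(x)$ yields $l_v=1$.
\item If $k=n$, the function $\eta(y)^{-1}1_{\cO_v^\times}(y)$ yields $l_v=\eta_v^{-1}$.
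\item If $k=n$ and $\eta_v=1$, the characteristic function of $(\varpi_v^{-N}\cO_v)^2$, for $N$ large, yields $l_v=\ord_v+2N+1$ on the support of $\phi_0$.
\end{itemize}
These $l_v$ span $\cL_v$, so a sum of such functions $F$ has the required property.

\emph{Step 2: a dense subspace.} Let $\cC_0\subset\cC$ be the $\bar\Q_p$-span of the functions $\tilde\chi(a)\Phi(\beta,x,y)\in\cC$ with $\chi$ of weight $n$ and $\Phi:Y\to\bar\Q_p$ locally constant. We claim that $\cC_0$ is dense.

Fix $\chi_0$ of weight $n$. For $F\in\cC$, the function $F/\tilde\chi_0$ transforms under $\cO_p^\times$ by a character with values in a finite group of roots of unity. Given $\delta>0$, choose a map $\C_p\to\bar\Q_p$ that collapses each closed disc of radius $\delta$ to one of its points, fixes $0$, and commutes with these roots of unity. Where a disc not containing $0$ has a nontrivial stabilizer, first subdivide it into smaller discs that are permuted freely. Composing $F/\tilde\chi_0$ with this map gives a locally constant, compactly supported approximation with the same equivariance. Expanding it in finite order characters of $\Gamma$ proves the claim.

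Now let $F=\tilde\chi\Phi$ be one of the generators of $\cC_0$. Then
\[
F^\flat(a,\beta)=\tilde\chi(a)\int_{E_p^\times}\eta(x)^{-1}\Phi(\beta,x,x^{-1}\det\beta)\,d^\times x,
\]
where $\cO_p^\times$ has volume $1$. Extend $\Phi$ to a Schwartz function on $\cH_p\times E_p^2$, and write it as a sum of products $\prod_v\phi_v(\beta_v)\Phi_v(x_v)\Phi'_v(y_v)$. We may assume that each $\Phi_v$ and each $\Phi_v'$ either vanishes near $0$ or equals $1_{\cO_v}$. The function
\[
t\longmapsto\int_{E_v^\times}\eta(x)^{-1}\Phi_v(x)\Phi_v'(t/x)\,d^\times x
\]
is locally constant on $E_v^\times$. Near $0$ it is a constant, a multiple of $\eta(t)^{-1}$, or (for unramified $\eta_v$) the sum $\sum_{j=0}^{\ord_vt}\eta(\varpi_v)^{-j}$. In each case it agrees near $0$ with an element of $\cL_v$. By Proposition \ref{atp}(b), $F^\flat=\tilde\chi\otimes\Wn_{f_p}$ for some $f_p$.

\emph{Step 3: the measures.} By Theorem \ref{congruences}(b), the rule $\psi_{\chi,f}\mapsto\Delta(\chi)\Delta(\check\chi)G_{\chi,f}$ extends to a well-defined linear map $\mathbf E$, of norm at most $1$, from the closed span of all symbols to $\cV$. For $F\in\cC$, put
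\[
\psi_{F,w}(\cdot,\beta)=w(\beta_S)\,F^\flat(\cdot,\beta_p),
\]
where $\cO[\Gamma]$ acts by translation. Then $\|\psi_{F,w}\|\leq\|F\|$. If $F^\flat=\tilde\chi\otimes\Wn_{f_p}$, then $\psi_{F,w}$ is the symbol of $G_{\chi,f_p}$. So by Step 2, every $\psi_{F,w}$ lies in the domain of $\mathbf E$. Define $\int F\,d\mu=\mathbf E(\psi_{F,w})$.

The formula in (a) holds for $\phi=1$ by construction. It holds for locally constant $\phi$ on replacing $f_p$ by $\theta_\phi f_p$, and for continuous $\phi$ by approximation. Uniqueness follows from Step 2.

For (b), fix any $k>n$. The functions $\tilde\chi\otimes\phi_0$, with $\chi$ of weight $k$ and $\phi_0$ a Schwartz function on $\cH_p$, span a dense subspace of the continuous compactly supported functions. By Proposition \ref{atp}(b), each has the form $\tilde\chi\otimes\Wn_{f_p}$. Now repeat the construction, using Theorem \ref{congruences}(c).

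\emph{Step 4: the functional equation.} Let $\chi$ have weight $n$. The value of $\check w(\beta)$ under the avatar of $\check\chi$ is
\[
\eta(\det\beta)\,\tilde\chi(w(\beta))=W_{f_{S,\chi}}(\beta)=\Wn_{Mf_{S,\chi}}(\beta).
\]
The last equality holds by (E4), because the character attached to $\check\chi$ is $\eta^{-1}$. So $\check w$ is represented by sections in weight $n$. This is all that the definition of $\mu$ in Step 3 requires.

For $F\in\cC$, substituting $x=y^{-1}\det\beta$ in the divisor sum gives
\[
(\check F)^\flat(a,\beta)=\kappa(a\bar a)\kappa(\det\beta)^{-1}F^\flat(\bar a^{-1}\det\beta,\beta).
\]
For $F=\tilde\chi\Phi\in\cC_0$, the last two displays show that $\psi_{\check F,\check w}=\check\psi_{F,w}$. Since $\rho(\psi-\check\psi)=0$ for every $\psi$, Theorem \ref{congruences}(b) gives (c) for $F\in\cC_0$. The general case follows by density.
\end{proof}

\begin{rmk}
The sections used for the measure of \cite[Section 4]{Eis15} have $W_{f_p}$ supported on integral matrices of unit determinant. Up to normalization, the series interpolated there are thus among the $G_{\chi,f_p}$. Their singular coefficients vanish. So on this locus Theorem \ref{congruences}(a) can replace (b), and our construction needs no factor $\Delta$.
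\end{rmk}

On the singular locus the factor $\Delta$ is needed.

\begin{prop}\label{sharp}
Let $n\geq1$, $K=\Q(\sqrt{-3})$, $p=3$, $S=\emptyset$ and $\fc=2$. Let $\chi=|\cdot|_K^{k/2}$, with $k>2n$ even, and let $f$ be spherical. Then
\[
\|\Delta(\chi)G_{\chi,f}\|=\|\psi_{\chi,f}\|.
\]
Consequently, if any one of the $n$ factors of $\Delta$ is omitted, no bounded measure satisfies Theorem \ref{main}\textup{(b)}.
\end{prop}
\begin{proof}
The series $G_{\chi,f}$ is a multiple of the hermitian Eisenstein series of level one. Scale $f$ so that its constant term is
\[
2^{-n}\prod_{r=0}^{n-1}L(1-k+r,\epsilon^r),
\]
where $\epsilon^r$ is taken primitive. By \cite[Section 4]{Ike08}, its nonsingular coefficients are then $\pm\prod_\ell F_\ell(\beta,\ell^{k-2n})$. Here $F_\ell(\beta,X)\in\Z[X]$ is the Siegel series polynomial, which has constant term $1$. For $\ell\neq3$, the factor at $\ell$ is $P_\ell(\beta,\eta(\varpi_\ell)^{-1})$. By \cite[Lemma 2.2]{Ike08}, $\Wn_f(\beta)$ is a constant multiple of $F_3(\beta,3^{k-2n})$, and Proposition \ref{global}(a) shows that the constant is $\pm1$. So $\|\psi_{\chi,f}\|=1$.

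The $3$-adic valuation of $L(1-m,\epsilon^m)$ is $-1-\ord_3m$ \cite[Theorem 7.10 and Lemma 7.12]{Was97}. The $r$-th factor of $\Delta(\chi)$ is $1-(-2)^{r-k}$, which has valuation $1+\ord_3(k-r)$. So the constant term of $\Delta(\chi)G_{\chi,f}$ is a unit, and Theorem \ref{congruences}(c) gives the equality. For the last assertion, let $k$ tend to $r$ in $\Z_3$.
\end{proof}

We end with special values. Suppose, as in \cite{Eis15}, that $p$ is unramified in $K$ and that the primes of $E$ above $p$ split in $K$. Let $\underline A$ be an ordinary CM point of the Igusa tower, with complex and $p$-adic period matrices $\Omega^\pm$ and $c^\pm$ as in \cite[Section 3]{Eis15}. Let $D^d$ be the $C^\infty$ differential operator corresponding to $\theta^d$, normalized as in \cite{Eis12}.

\begin{cor}[Interpolation of special values]
Evaluation at $\underline A$ turns the restriction of $\mu$ to integral $\beta$ into a $\C_p$-valued measure $\mu(\underline A)$ of norm at most $1$. Let $\chi$, $f_p$ and $F$ be as in Theorem \ref{main}\textup{(a)}, with $F$ supported on integral $\beta$ and $G_{\chi,f_p}$ holomorphic. Then for all $d\in\Z_{\geq0}^\Sigma$,
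\[
\frac{\int\det(\beta)^dF\,d\mu(\underline A)}{\det(c^+)^{k+\nu+d}\det(c^-)^{d-\nu}}
=\frac{\Delta(\chi)\Delta(\check\chi)\,(D^dG_{\chi,f_p})(\underline A)}{\det(\Omega^+)^{k+\nu+d}\det(\Omega^-)^{d-\nu}} .
\]
The same holds for $\mu^+$, with the factor $\Delta(\chi)$. In particular, this applies to the spherical section at $p$.
\end{cor}
\begin{proof}
If $W_{f_p}$ is supported on integral matrices, then $f_p$ is fixed by $u(x)$ for all integral $x\in\cH_p$. Holomorphic forms with this invariance define functions on the Igusa tower. By the $q$-expansion principle \cite[Section 8.4]{Hid04}, their sums satisfy $\|\cF(\underline A)\|\leq\|\cF\|$. The approximations in the proof of Theorem \ref{main} can be chosen holomorphic and supported on integral $\beta$. This gives the first assertion.

For a holomorphic form $\cF$, the values of $\theta^d\cF$ and $D^d\cF$ at $\underline A$ agree after division by the displayed periods (\cite{Eis12}; see \cite[Section 3]{Eis15}). Apply this to $\cF=G_{\chi,f_p}$ and use Theorem \ref{main}.
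\end{proof}

\begin{thebibliography}{EFMV18}

\bibitem[BK16]{BK16} S.~B\"ocherer and T.~Kikuta, \emph{On mod $p$ singular modular forms}, Forum Math. \textbf{28} (2016); arXiv:1305.2813.

\bibitem[DR80]{DR80} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980).

\bibitem[Eis12]{Eis12} E.~Eischen, \emph{$p$-adic differential operators on automorphic forms on unitary groups}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem[Eis14]{Eis14} E.~Eischen, \emph{A $p$-adic Eisenstein measure for vector-weight automorphic forms}, Algebra Number Theory \textbf{8} (2014); arXiv:1302.7229.

\bibitem[Eis15]{Eis15} E.~Eischen, \emph{A $p$-adic Eisenstein measure for unitary groups}, J. Reine Angew. Math. \textbf{699} (2015); arXiv:1106.3692.

\bibitem[EFMV18]{EFMV18} E.~Eischen, J.~Fintzen, E.~Mantovan, and I.~Varma, \emph{Differential operators and families of automorphic forms on unitary groups of arbitrary signature}, Doc. Math. \textbf{23} (2018).

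\bibitem[EHLS20]{EHLS20} E.~Eischen, M.~Harris, J.-S. Li, and C.~Skinner, \emph{$p$-adic $L$-functions for unitary groups}, Forum Math. Pi \textbf{8} (2020).

\bibitem[HLS06]{HLS06} M.~Harris, J.-S. Li, and C.~Skinner, \emph{$p$-adic $L$-functions for unitary Shimura varieties. I}, Doc. Math., Extra Vol. (2006).

\bibitem[Hid04]{Hid04} H.~Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer, 2004.

\bibitem[HoR82]{HoR82} R.~Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in Harmonic analysis and group representations, Liguori, 1982.

\bibitem[HoS25]{HoS25} S.~Howe, \emph{The completed Kirillov model and local-global compatibility for functions on Igusa varieties}, arXiv:2506.24089.

\bibitem[Ike94]{Ike94} T.~Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994).

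\bibitem[Ike08]{Ike08} T.~Ikeda, \emph{On the lifting of Hermitian modular forms}, Compos. Math. \textbf{144} (2008).

\bibitem[JL70]{JL70} H.~Jacquet and R.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Kat75]{Kat75} N.~Katz, \emph{Higher congruences between modular forms}, Ann. of Math. \textbf{101} (1975).

\bibitem[Kat76]{Kat76} N.~Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976).

\bibitem[Kat78]{Kat78} N.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978).

\bibitem[Kaw23]{Kaw23} H.~Kawamura, \emph{A semi-ordinary $p$-stabilization of Siegel Eisenstein series for symplectic groups and its $p$-adic interpolation}, arXiv:2302.13009.

\bibitem[Kud94]{Kud94} S.~Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. \textbf{87} (1994).

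\bibitem[KS97]{KS97} S.~Kudla and W.~J. Sweet, \emph{Degenerate principal series representations for $U(n,n)$}, Israel J. Math. \textbf{98} (1997).

\bibitem[Mar26]{Mar26} D.~Marcil, \emph{Eisenstein measure for $P$-ordinary representations on unitary groups}, arXiv:2612.36172.

\bibitem[PY02]{PY02} C.~Poor and D.~Yuen, \emph{Restriction of Siegel modular forms to modular curves}, Bull. Austral. Math. Soc. \textbf{65} (2002).

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in Lecture Notes in Math. 350, Springer, 1973.

\bibitem[Shi83]{Shi83} G.~Shimura, \emph{On Eisenstein series}, Duke Math. J. \textbf{50} (1983).

\bibitem[Shi97]{Shi97} G.~Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. in Math. 93, Amer. Math. Soc., 1997.

\bibitem[Shi00]{Shi00} G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.

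\bibitem[Was97]{Was97} L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
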